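\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ve}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\bg}{\bar g}
\newcommand{\dv}{\,d\nu}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ricci}{Ricci}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\title[Open $3$-manifolds with a critical spectral Ricci bound]{Open $3$-manifolds with a critical spectral or integral bound on the Ricci curvature}
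\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete Riemannian $3$-manifold with a Sobolev inequality and $\Ric_-\in L^{3/2}$ is shown to have finite topological type. If in addition $\Delta+\frac12\Ric$ is non negative, then it is diffeomorphic to $\R^3$ or, up to a double cover, isometric to a warped product. The constant $\frac12$ is optimal and yields the sharp $L^{3/2}$ pinching theorem. When the integrability is dropped, handlebodies appear, and we determine all the tame open $3$-manifolds that carry a complete metric with $\Delta+\frac12\Ric\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems on complete open surfaces serve as models for this paper. By Huber \cite{Hub}, if the negative part of the Gaussian curvature $K$ is integrable, the surface has finite topological type. By Castillon \cite{Cas}, if $\Delta+\lambda K$ is non negative for some $\lambda>1/4$, the surface is conformally a plane or a punctured plane; at the critical value $\lambda=1/4$ hyperbolic surfaces appear. We prove a finiteness theorem in dimension $3$, and we describe what happens at the critical value, which is now $\lambda=1/2$.

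Manifolds are connected, but not necessarily orientable, and $\Delta$ is the non negative Laplacian. We write $\Ric(x)$ for the lowest eigenvalue of the tensor $\Ricci$ at $x$, and $\Ric_\pm$ for the positive and negative parts of this function. The operator $\Delta+W$ is \emph{non negative} on an open set if $\int(|d\varphi|^2+W\varphi^2)\dv_g\ge0$ for all smooth $\varphi$ with compact support in that set. The Sobolev inequality is
\begin{equation}\label{Sob}\tag{Sob$_\gamma$}
\forall\varphi\in C_c^\infty(M)\colon\quad \gamma\|\varphi\|_{6}^2\le\int_M|d\varphi|^2\dv_g,\qquad\gamma>0 .
\end{equation}
Carron \cite{Car} proved that a complete $(M^3,g)$ is diffeomorphic to $\R^3$ if it satisfies \eqref{Sob}, if $\Ric_-\in L^{3/2}$, and if $\Delta-\lambda\Ric_-$ is non negative for some $\lambda>2$. He can allow $\lambda>1$ when the whole Ricci tensor is in $L^{3/2}$.

By a \emph{warped line bundle} we mean either a warped product
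\[
\left(\R\times\Sigma,\ dt^2+f(t)^2h\right),\qquad(\Sigma,h)\text{ a closed surface},
\]
or its quotient by $(t,x)\mapsto(-t,\sigma(x))$, where $f$ is even and $\sigma$ is an isometric involution without fixed point. Our main result is the following.

\begin{thm}\label{A}
Let $(M^3,g)$ be a complete Riemannian manifold satisfying \eqref{Sob}. Assume that $\Ric_-\in L^{3/2}$ or, more generally, that for some $\lambda>1/2$ the operator $\Delta+\lambda\Ric$ is non negative outside a compact set.
\begin{enumerate}[i)]
\item $M$ is diffeomorphic to the interior of a compact manifold whose boundary components are spheres or projective planes.
\item If $\Delta+\frac12\Ric$ is non negative on $M$, then either $M$ is diffeomorphic to $\R^3$, or $(M,g)$ is a warped line bundle diffeomorphic to $\R\times\bS^2$, $\R\times\RP^2$ or $\RP^3\setminus\{pt\}$.
\end{enumerate}
\end{thm}

Under \eqref{Sob}, warped line bundles are excluded as soon as $\Delta-\lambda\Ric_-\ge0$ for some $\lambda>1/2$ (see \eqref{null}). So ii) contains both theorems of \cite{Car}. Every manifold described in i) does occur: it suffices to give it flat conical ends. We also obtain the best constant in the integral pinching theorem, where \cite{Car} requires $\|\Ric_-\|_{3/2}<\gamma/2$.

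\begin{crl}\label{B}
Let $(M^3,g)$ be a complete Riemannian manifold satisfying \eqref{Sob} and
\[
\left(\int_M(\Ric_-)^{\frac32}\dv_g\right)^{\frac23}\le2\gamma .
\]
Then either $M$ is diffeomorphic to $\R^3$, or equality holds, $M$ is diffeomorphic to $\RP^3\setminus\{pt\}$, and its double cover is homothetic to $(\R\times\bS^2,dt^2+(1+t^2)h)$ with $K_h\ge1$. The second case does occur when $h$ is a round metric of small radius.
\end{crl}

If the condition at infinity is removed from Theorem \ref{A}, many more manifolds appear. For instance $\Delta+\frac12\Ric\ge0$ on every hyperbolic $3$-manifold whose spectrum starts at $1$. The next result assumes neither a Sobolev inequality nor any integrability. An open manifold is \emph{tame} if it is the interior of a compact manifold.

\begin{thm}\label{C}
Let $(M^3,g)$ be a complete open Riemannian manifold such that $\Delta+\frac12\Ric$ is non negative. Then $(M,g)$ is a warped line bundle, or $M$ is an increasing union of compact handlebodies.

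A tame open $3$-manifold carries such a metric if and only if it is the interior of a handlebody or a line bundle over a closed surface.
\end{thm}

Tameness is not needed for a classification when the Sobolev inequality is imposed on the critical operator itself. An \emph{open handlebody} is a $3$-manifold with a proper Morse function, bounded from below, whose critical points have index $0$ or $1$. Its genus may be infinite. We set
\[
\cQ(\varphi)=\int_M\left(|d\varphi|^2+\tfrac12\Ric\,\varphi^2\right)\dv_g .
\]

\begin{thm}\label{D}
An open $3$-manifold carries a complete metric such that, for some $c>0$,
\begin{equation}\label{SobQ}
\forall\varphi\in C_c^\infty(M)\colon\quad c\|\varphi\|_6^2\le\cQ(\varphi)
\end{equation}
if and only if it is an open handlebody. The metric can then be chosen hyperbolic.
\end{thm}

These hyperbolic metrics satisfy \eqref{Sob}, so both conclusions of Theorem \ref{A} fail if its hypothesis is relaxed to $\lambda=1/2$. One could expect that $\cQ\ge0$ alone leaves only open handlebodies and line bundles. This is false: Proposition \ref{wild} gives a hyperbolic counterexample. We do not determine which non tame manifolds occur in Theorem \ref{C}; in particular, we do not decide the case of the Whitehead manifold.

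Several recent works are close to ours.
\begin{itemize}
\item Chai and Sun \cite[Theorem 1.25]{CS} extend the theorem of Schoen--Yau and Liu to oriented $3$-manifolds satisfying a pair of spectral inequalities. Their result covers the condition $\Delta-\lambda\Ric_-\ge0$ for $\lambda>1$, without a Sobolev inequality.
\item Manifolds with two ends split as products for $\lambda>1/2$ \cite{APX,CMMR}, and as warped products for $\lambda=1/2$, by Mannella--Pozzetta \cite{MP} and Sun--Wang--Zhu \cite{SWZ}. In \cite{MP} this is used to show that $H_2(M)=0$ unless $M$ is a warped line bundle. Their splitting theorem is the analytic input of Theorem \ref{C}. It is not used for Theorem \ref{A} i) or Theorem \ref{D}.
\item Hong and Wang \cite{HW} prove that a spectral bound outside a compact set gives finitely many ends. Antonelli, Li and Sweeney \cite{ALS} treat the compact counterpart of Theorem \ref{D}, where a mean convex boundary is part of the data.
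\item Bour and Carron \cite{BC} obtain sharp integral pinching theorems in terms of the Yamabe constant, also with warped products as equality cases.
\end{itemize}

The proof of Theorem \ref{A} has three stages.
\begin{enumerate}[i)]
\item While \cite{Car} uses a positive solution $u$ to build a complete conformal metric, we choose $u$ so small at infinity that $u^4g$ has finite volume. The distance to infinity for this incomplete metric has compact level sets, and they are mean convex for $u^2g$. So, outside a compact set, $M$ is built from $0$- and $1$-handles. The passage from mean convexity to handles follows Wu \cite{Wu} and Shen \cite{Shen}, the latter assuming positive Ricci curvature and a proper Busemann function.
\item We show that $M$ is exhausted by domains bounded by spheres and projective planes. Such exhaustions are obtained from the Green function in \cite{Car,YZ}, under other hypotheses; we use weighted $\mu$-bubbles. With the first stage, this gives finite topological type.
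\item Finally, the splitting theorem is applied to all the coverings of $M$.
\end{enumerate}
These stages occupy Sections 2, 3 and 4. The theorems are assembled in Section 5, and the examples are constructed in the appendix.

\section{Geometry of a decaying gauge}

In this section $(M^3,g)$ is complete and open.

\subsection{Construction of the gauge}
We consider smooth potentials $V$ such that, for some $c>0$,
\begin{equation}\label{SobV}
\forall\varphi\in C_c^\infty(M)\colon\quad c\|\varphi\|_6^2\le\int_M\left(|d\varphi|^2+V\varphi^2\right)\dv_g .
\end{equation}

\begin{lemm}\label{potential}
Assume \eqref{Sob}. Let $W$ be continuous, with $\Delta+W$ non negative outside a compact set, and let $\theta\in(0,1)$. Then there is a smooth $V$ satisfying \eqref{SobV} and such that $V<\theta W$ outside a compact set.
\end{lemm}

\begin{proof}
Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support and equals $1$ near the exceptional set. We have
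\[
|d(\chi_1\varphi)|^2+|d(\chi_2\varphi)|^2=|d\varphi|^2+(|d\chi_1|^2+|d\chi_2|^2)\varphi^2 .
\]
Hence $\Delta+W'\ge0$ on $M$ for $W'=\chi_2^2W+|d\chi_1|^2+|d\chi_2|^2$, and $\Delta+\theta W'\ge(1-\theta)\Delta$. Take a smooth $V<\theta W'$ with $\|\theta W'-V\|_{3/2}\le(1-\theta)\gamma/2$, and apply H\"older's inequality.
\end{proof}

Fix a non zero function $\psi\in C_c^\infty(M)$ with $\psi\ge0$.

\begin{lemm}\label{gauge}
If $V$ satisfies \eqref{SobV}, there is a smooth positive $u\in L^6$ with $\Delta u+Vu=\psi$.
\end{lemm}

\begin{proof}
By \eqref{SobV}, the first Dirichlet eigenvalue of $\Delta+V$ on any bounded domain is positive. So the Dirichlet solutions $u_j$ on an exhaustion exist, are positive, and increase with $j$. Moreover $c\|u_j\|_6^2\le\int\psi u_j\le\|\psi\|_{6/5}\|u_j\|_6$. Their limit is the required function.
\end{proof}

We associate with this gauge
\[
\tg=u^4g,\qquad\bg=u^2g,\qquad\tau=\Ric+2\frac{\Delta u}{u}\ge\Ric-2V .
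\]

\subsection{The distance to infinity}
For a $\tg$-unit vector $v$, let $T(v)$ be the lifetime of the $\tg$-geodesic with initial velocity $v$. The function $T$ is lower semicontinuous. Let $b(x)>0$ be its minimum over the unit vectors at $x$. By the proof of the Hopf--Rinow theorem, $b(x)$ is also the supremum of the radii of the compact closed $\tg$-balls centered at $x$. Hence $b(y)\ge b(x)-d_{\tg}(x,y)$.

\begin{lemm}\label{proper}
The function $b$ tends to $0$ at infinity. In particular it is finite, and it is $1$-Lipschitz for $\tg$.
\end{lemm}

\begin{proof}
The volume of $\tg$ is $\int u^6\dv_g<\infty$. If $\xi$ has compact support in $M\setminus\supp\psi$, then \eqref{SobV} applied to $u\xi$ gives
\[
c\left(\int\xi^6\dv_{\tg}\right)^{\frac13}\le\int u^2|d\xi|_g^2\dv_g=\int|d\xi|^2_{\tg}\dv_{\tg}.
\]
The usual iteration with the test functions $(r-d_{\tg}(x,\cdot))_+$ then shows that a compact $\tg$-ball of radius $r$ disjoint from $\supp\psi$ has volume at least $c'r^3$.

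Suppose that $x_j\to\infty$ and $b(x_j)>6r>0$. The closed ball of radius $4r$ about $x_j$ is compact, so it contains finitely many of the $x_i$. After extraction, the $x_j$ are $4r$-separated. The closed balls of radius $r$ about them are then $2r$-separated, so only finitely many of them meet $\supp\psi$. Thus the volume is infinite, a contradiction.
\end{proof}

A \emph{ray} from $x$ is a unit speed $\tg$-geodesic $c\colon[0,b(x))\to M$, with $c(0)=x$, whose lifetime is $b(x)$. Every point is the origin of a ray. Along a ray, $b(c(s))\le b(x)-s$ by definition, and equality holds since $b$ is $1$-Lipschitz. So a ray is minimizing and leaves every compact set. As $g$ is complete, \emph{a ray has infinite $g$-length}.

The following Riccati inequality is a form of Wylie's comparison \cite{Wyl}; see also \cite{SWZ}. Its point is that the parameter is the $g$-arclength.

\begin{lemm}\label{riccati}
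Let $r$ be a smooth function on an open set with $|dr|_{\tg}=1$. Let $n=u^{-2}\nabla r$ be the $g$-unit normal of its level sets, $H=\operatorname{div}_g n$, and $m=H+2\partial_n\log u$. Then $m/u$ is the $\bg$-mean curvature of the level sets, and
\[
\partial_nm+\tfrac12m^2\le-\tau .
\]
\end{lemm}

\begin{proof}
The first assertion is the conformal change formula. For the second one, we compute with $g$. Write $\nabla\log u=zn+Y$ with $Y\perp n$, and let $A$ be the second fundamental form of the level sets. From $\nabla r=u^2n$ we get $-\Delta r=u^2m$, and
\begin{align*}
-\tfrac12\Delta|dr|^2&=u^4\left(-2\Delta u/u+6z^2+6|Y|^2\right),\\
|\Hess r|^2&=u^4\left(4z^2+8|Y|^2+|A|^2\right),\\
-\langle dr,d\Delta r\rangle&=u^4\left(\partial_nm+2zm\right).
\end{align*}
By Bochner's formula, the first line is the sum of the other two and of $u^4\Ricci(n,n)$. Since $|A|^2\ge\frac12(m-2z)^2$, we obtain $\partial_nm+\frac12m^2+2|Y|^2+\Ricci(n,n)+2\Delta u/u\le0$.
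\end{proof}

\subsection{A $2$-convex exhaustion}
A quadratic form is \emph{$2$-positive} if its $\bg$-trace on every $2$-plane is positive. A smooth function is \emph{$2$-convex} if its $\bg$-Hessian is $2$-positive.

\begin{prop}\label{morse}
Let $V$ satisfy \eqref{SobV}. If $2V<\Ric$ outside a compact set, then $M$ has a proper Morse function, bounded from below, all but finitely many of whose critical points have index $0$ or $1$. If $2V<\Ric$ everywhere, then $M$ is an open handlebody.
\end{prop}

\begin{proof}
Choose $t_0>0$ such that $\tau>0$ on $U=\{b\le t_0\}$, with $U=M$ in the second case. By Lemma \ref{proper}, $M\setminus U$ is bounded. Rays from points of $U$ stay in $U$.

\emph{Step 1: support functions.} Let $c$ be a ray from $x\in U$, and let $p=c(s_0)$. As $c$ minimizes beyond $p$, no point of $c([0,s_0))$ is conjugate to $p$. Inverting the $\tg$-exponential map of $p$ along $c$, we get a smooth function $r=|\exp_p^{-1}|$ near $c([0,s_0))$. It satisfies $|dr|_{\tg}=1$ and
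\[
b\le r+b(p),\quad\text{with equality at }x .
\]
Run along $c$ from $p$ to $x$, using the $g$-arclength $s\in(0,\ell]$. Lemma \ref{riccati} gives $m'\le-m^2/2$, hence $m(s)\le2/s$. It also gives $m'\le-\tau$, so that
\[
m(x)\le\frac{2}{\ell-1}-\int_{\ell-1}^{\ell}\tau\,ds .
\]
The integral is positive and does not depend on $p$, and $\ell\to\infty$ as $s_0\to b(x)$. We fix $s_0$ such that $m(x)<0$. Then $-\Hess_{\bg}r$ has positive trace on the plane $\ker dr(x)$, which is the only $2$-plane on which $dr(x)$ vanishes. By compactness of the Grassmannian,
\begin{equation}\label{kappa}
-\Hess_{\bg}r+\kappa\,dr\otimes dr\quad\text{is $2$-positive at $x$, for all large }\kappa .
\end{equation}

\emph{Step 2: uniformity.} The initial vectors of the rays from points of $U$ are defined by the closed condition $T\le b$. If such a vector $v'$ is close to $v=\dot c(0)$, the same $s_0$ gives a support function whose $2$-jet at the origin of $v'$ is close to that of $r$ at $x$. So the same $\kappa$ works for $v'$. The sets $\{t\le b\le t_0\}$ are compact for $t>0$. Hence there is a smooth function $\kappa(t)\ge1/t$ on $(0,\infty)$ such that each $x\in U$ has a support function satisfying \eqref{kappa} with $\kappa=\kappa(b(x))$.

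Let $\phi$ solve $\phi''=-\kappa\phi'$ with $\phi'<0$. Then $\phi(t)\to+\infty$ as $t\to0$, so $F=\phi\circ b$ is continuous, proper and bounded from below. For $x\in U$, the function $F_x=\phi(r+b(p))$ is smooth and $2$-convex near $x$. Moreover $F_x\le F$, with equality at $x$.

\emph{Step 3: smoothing.} We use Richberg's method. In a small coordinate ball $O_x$ of radius $2\delta$ about $x$, add $\ve(\delta^2-|y-x|^2)$ to $F_x(y)$, with $\ve$ so small that $2$-convexity is preserved. For some $\eta_x>0$, the new function satisfies $F_x-\eta_x>F$ at $x$, and $F_x+\eta_x<F$ near $\partial O_x$. Choose a locally finite subfamily $(O_i,F_i,\eta_i)$ such that the open sets $\{F_i-\eta_i>F\}$ cover $U$.

The regularized maximum $M_\eta(t_1,\dots,t_k)$ of \cite[Lemma I.5.18]{Dem} is smooth, convex and at least $\max t_i$. Its partial derivatives are non negative and have sum $1$. A variable $t_i$ can be omitted when $t_i+\eta_i\le t_j-\eta_j$ for some $j$. Therefore $\Phi(y)=M_\eta(F_i(y):y\in O_i)$ is smooth and $2$-convex near $U$, and $\Phi\ge F$ there.

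Extend $\Phi|_U$ smoothly to $M$, and approximate it by a Morse function in the Whitney $C^2$ topology. The result is proper, bounded from below and $2$-convex on $U$. At a critical point in $U$, its Hessian is not negative definite on any $2$-plane, so the index is at most $1$.
\end{proof}

\section{Spherical sections at infinity}

Only the scalar curvature is involved in this section.

\begin{prop}\label{spheres}
Let $(M^3,g)$ be a complete Riemannian manifold satisfying \eqref{Sob}. Assume that, for some $\mu>1/6$, the operator $\Delta+\mu\Scal$ is non negative outside a compact set. Then every compact set lies in the interior of a compact $3$-dimensional submanifold whose boundary components are spheres or projective planes.
\end{prop}

\begin{proof}
\emph{Step 1: the weights.} Choose $k\in(0,3)$ with $1/(2k)<\mu$. Lemmas \ref{potential} and \ref{gauge} give a positive $u\in L^6$ and a compact set $K$ such that
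\[
\varsigma:=k\frac{\Delta u}{u}+\frac12\Scal>0\quad\text{on }M\setminus K .
\]
Let $G$ be the superharmonic function given by Lemma \ref{gauge} for $V=0$. By construction $G\in L^6$ and $dG\in L^2$. Since $G$ is harmonic outside a compact set, Moser iteration on unit balls shows that $G\to0$ at infinity.

Choose $\delta\in(0,1)$ with $\alpha:=k+\delta(4-k)<3$. Let $\chi$ be smooth and concave on $(0,\infty)$, with $\chi(t)=t^\delta/\delta$ for $t\le1/2$ and $\chi'(t)=1$ for $t\ge1$. Set
\[
\omega_\ve=u^k\big(\ve\chi(G/\ve)\big)^{4-k},\qquad\omega_0=u^kG^{4-k} .
\]
Then $\omega_\ve\to\omega_0$ smoothly on compact sets as $\ve\to0$.

If $P$ is positive and superharmonic, $l>0$ and $w=k\log u+l\log P$, then
\[
\Delta w+\tfrac12\Scal\ge\varsigma+k|d\log u|^2+l|d\log P|^2\ge\varsigma+\frac{|dw|^2}{k+l}.
\]
We use this with $P=\ve\chi(G/\ve)$ and $l=4-k$, and then with $P=G$ and $l=\delta(4-k)$. For $w=\log\omega_\ve$ we obtain
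\begin{equation}\label{weight}
\Delta w+\tfrac12\Scal\ge
\begin{cases}
\varsigma+\frac14|dw|^2&\text{on }M,\\[2pt]
\varsigma+\frac1\alpha|dw|^2&\text{on }\{G<\ve/2\}.
\end{cases}
\end{equation}
Moreover, by the coarea formula and H\"older's inequality,
\begin{equation}\label{small}
\frac1t\int_t^{2t}\!\!\int_{G=s}\omega_0\,dA\,ds\le2\int_{G<2t}u^kG^{3-k}|dG|\dv_g\le2\|u\|_6^k\|G\|_6^{3-k}\|dG\|_{L^2(G<2t)},
\end{equation}
and the right hand side tends to $0$ with $t$.

\emph{Step 2: the inner barrier.} Mean curvatures are computed with the outer normal $n$. Let $\Omega_0$ be a smooth compact domain containing $K$ and the given compact set. Choose a smooth $\zeta>0$, equal to $1$ outside a compact set $C\supset\Omega_0$, such that
\begin{equation}\label{inner}
H+\partial_n\log(\zeta\omega_\ve)<0\quad\text{on }\partial\Omega_0
\end{equation}
for $\ve=0$, and hence for all small $\ve$. Let $C'$ be a compact neighborhood of $C$. By the monotonicity formula, there is $a>0$ with the following property for all small $\ve$: a closed surface which meets $C$, and is minimal inside $C'$ for the metric $\zeta\omega_\ve g$, satisfies $\int\zeta\omega_\ve\,dA>a$.

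By \eqref{small}, there is a regular value $t$ of $G$ such that $\Omega_1=\{G\ge t\}$ is a neighborhood of $C'$ and $\int_{\partial\Omega_1}\omega_0\,dA<a$. We now fix $\ve>0$ so small that also $\int_{\partial\Omega_1}\omega_\ve\,dA<a$.

\emph{Step 3: the outer barrier.} As $\alpha<3$, there is $\beta>0$ such that
\begin{equation}\label{form}
\tfrac34H^2+HX+\tfrac1\alpha X^2\ge\beta(H+X)^2\qquad\text{for all }H,X\in\R .
\end{equation}
Let $\rho\ge0$ be a smooth proper function with $|d\rho|\le1$. Choose $R$ such that $\{\rho<R\}$ contains $\Omega_1\cup\{G\ge\ve/2\}$. Let $\eta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R]$ and to $1$ on $[R+1,\infty)$. For a large regular value $R'$ of $\rho$, the function
\[
\fh=-\frac{\eta(\rho)}{\beta(R'-\rho)}\le0
\]
satisfies $|d\fh|<\varsigma+\beta\fh^2$ on $\{R\le\rho<R'\}$. Indeed $|d\fh|\le\beta\fh^2$ where $\rho\ge R+1$, and $|d\fh|=O(1/R')$ on the compact set $\{R\le\rho\le R+1\}$. If $R''<R'$ is close enough to $R'$, then
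\begin{equation}\label{outer}
H+\partial_nw>\fh\quad\text{on }\{\rho=R''\}.
\end{equation}

\emph{Step 4: the $\mu$-bubble.} We minimize
\[
\mathcal A(\Omega)=\int_{\partial\Omega}\zeta\omega_\ve\,dA-\int_\Omega\fh\,\zeta\omega_\ve\dv_g
\]
among the sets of finite perimeter with $\Omega_0\subset\Omega\subset\{\rho\le R''\}$. Because of the strict barrier conditions \eqref{inner} and \eqref{outer}, there is a minimizer $\Omega$ whose boundary is a smooth closed surface disjoint from the two barriers \cite{Gro,CL}. Since $\fh\le0$, and $\fh=0$ on $\Omega_1$,
\[
\int_{\partial\Omega}\zeta\omega_\ve\,dA\le\mathcal A(\Omega)\le\mathcal A(\Omega_1)<a .
\]
So $\partial\Omega$ does not meet $C$. In particular $\zeta=1$ and $\varsigma>0$ near $\partial\Omega$.

Let $S$ be a component of $\partial\Omega$, and let $X=\partial_nw$. The first and second variations give $H+X=\fh$ and, for every function $\xi$ on $S$,
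\[
\int_Se^w|d\xi|^2\,dA\ge\int_Se^w\left(|A|^2+\Ricci(n,n)-\Hess w(n,n)+\partial_n\fh\right)\xi^2\,dA .
\]
We take $\xi=e^{-w/2}$. We have $-\Hess w(n,n)=\Delta w-\Delta_Sw+HX$, and the Gauss equation gives $|A|^2+\Ricci(n,n)\ge\frac12\Scal+\frac34H^2-K_S$. Hence
\[
\int_SK_S\,dA\ge\int_S\left(\Delta w+\tfrac12\Scal-\tfrac14|d_Sw|^2+\tfrac34H^2+HX-|d\fh|\right)dA .
\]
Where $\rho\le R$, we have $H=-X$ and $d\fh=0$, so the integrand is at least $\varsigma$ by \eqref{weight}. Where $\rho\ge R$, it is at least $\varsigma+\beta\fh^2-|d\fh|$ by \eqref{weight} and \eqref{form}. It is thus positive everywhere, and $S$ has positive Euler characteristic.
\end{proof}

\section{Topology at the critical constant}

\subsection{Warped line bundles}
We recall the splitting theorem of \cite[Theorem 1.2]{MP} and \cite[Corollary 1.4]{SWZ}.

\begin{theo}\label{split}
Let $(M^3,g)$ be complete, with at least two ends and with $\Delta+\frac12\Ric\ge0$. Then $(M,g)$ is isometric to $(\R\times\Sigma,dt^2+f^2h)$ with $\Sigma$ closed, and $\Ric=-2f''/f$. Every positive $C^2$ supersolution of $\Delta+\frac12\Ric$ is a multiple of $1/f$.
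\end{theo}

On any warped line bundle, the eigenvalues of the Ricci tensor are
\begin{equation}\label{eigen}
-2f''/f\qquad\text{and}\qquad\left(K_h-(f')^2-ff''\right)/f^2 .
\end{equation}
The function $u=1/f$ satisfies $\Delta u=(f''/f)u$ and $u^2d\nu_g=dt\,dA_h$. So if $\Ric=-2f''/f$, then $\cQ(u\xi)=\int u^2|d\xi|^2\dv_g\ge0$. Conversely, $\cQ\ge0$ implies $\Ric=-2f''/f$, by Theorem \ref{split} applied to $\R\times\Sigma$. In that case, cut-off functions $\xi(|t|/j)$ provide
\begin{equation}\label{null}
\varphi_j\in C_c^\infty(M),\qquad0\le\varphi_j\uparrow1/f,\qquad\cQ(\varphi_j)\to0 .
\end{equation}
In particular, a warped line bundle never satisfies \eqref{SobQ}.

\begin{prop}\label{covers}
Let $(M^3,g)$ be complete and open, with $\Delta+\frac12\Ric\ge0$. Then $(M,g)$ is a warped line bundle, or every covering of $M$ has exactly one end.
\end{prop}

\begin{proof}
By \cite{FS}, there is a positive solution $u$ of $\Delta u+\frac12\Ric\,u=0$. It lifts to coverings, and so does the spectral hypothesis. Suppose that some covering has at least two ends. By Theorem \ref{split}, it is a warped product $\R\times\Sigma$, and we may assume that $u$ lifts to $1/f$.

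If $f$ is constant, $g$ has non negative sectional curvature. Its soul has dimension $2$, since a covering has non trivial $H_2(\,\cdot\,;\Z_2)$. By \cite{CG}, $M$ is isometric to the flat normal line bundle of the soul.

Assume that $f$ is not constant. On the universal cover $\R\times\widetilde\Sigma$, the metric $u^2g=f^{-2}dt^2+h$ is a product, and the line field $\R\partial_t$ is parallel for it. A deck transformation preserves $g$ and $u$. So it maps this line field to a parallel line field which coincides with it where $du\ne0$, and hence everywhere. Thus $\pi_1(M)$ preserves the product structure and acts on the variable $t$ by isometries of $\R$. No non trivial translation occurs, because otherwise $M$ would be the image of a compact set $[0,T]\times\Sigma$. So the action on $\R$ is trivial or generated by one reflection. Its kernel acts freely, isometrically and cocompactly on $\widetilde\Sigma$, and the conclusion follows.
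\end{proof}

\subsection{Coverings with one end}
The next statement is purely topological. Its proof is a classical compression argument.

\begin{prop}\label{engulf}
Let $M^3$ be an open manifold, all of whose coverings have exactly one end. Then every embedded sphere in $M$ bounds a ball, $M$ contains no two-sided projective plane, and $M$ is an increasing union of compact handlebodies.
\end{prop}

\begin{proof}
Let $S\subset M$ be a closed, connected, two-sided, $\pi_1$-injective surface. It lifts to the covering $\widehat M$ with fundamental group $\pi_1(S)$. There it carries all of $H_1(\widehat M;\Z_2)$, so it separates. As $\widehat M$ has one end, $S=\partial W$ with $W$ compact. The map $H_1(S;\Z_2)\to H_1(W;\Z_2)$ is injective, while by duality its kernel has half the dimension of $H_1(S;\Z_2)$. So $S$ is a sphere.

In this case $W$ is simply connected, and it is a ball by Perelman's solution of the Poincar\'e conjecture. Then $S$ is null homotopic in $M$. So it bounds a compact contractible submanifold \cite[Proposition 3.10]{Hat}, which is again a ball. Spheres and two-sided projective planes are always $\pi_1$-injective, so the first two assertions are proved.

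It remains to show that every compact $3$-dimensional submanifold $\Omega\subset M$, connected or not, lies in the interior of a handlebody. We use induction on $\sum(2-\chi(S))^2$, where $S$ runs over the components of $\partial\Omega$.

If the sum is zero, each $S$ bounds a ball. As $M$ is not closed, these balls are nested or disjoint, and they cover $\Omega$. We enlarge the maximal ones slightly and join them by $1$-handles.

Otherwise some $S$ is not $\pi_1$-injective. The loop theorem gives an embedded disc $D$ such that $D\cap\partial\Omega=\partial D$ is essential in $\partial\Omega$. Compressing along $D$ gives a submanifold $\Omega'$ with a smaller sum, so $\Omega'$ lies in the interior of a handlebody $N$. If $D$ is outside $\Omega$, then $\Omega\subset\Omega'$ and we are done. If $D$ is inside, then $\Omega$ is the union of $\Omega'$ and a $1$-handle, whose core can be made transverse to $\partial N$. The union of $N$ and a thin neighborhood of this core is a handlebody. Its interior contains the image of $\Omega$ under an ambient isotopy, and we apply the inverse isotopy.
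\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{D}}
Assume \eqref{SobQ}. A smooth $V<\frac12\Ric$ with $\|\frac12\Ric-V\|_{3/2}\le c/2$ satisfies \eqref{SobV}. By Proposition \ref{morse}, $M$ is an open handlebody. The converse is Proposition \ref{schottky}.\qed

\subsection{Proof of Theorem \ref{C}}
The first assertion follows from Propositions \ref{covers} and \ref{engulf}.

Suppose that $M$ is the interior of a compact manifold $N$ and is not a warped line bundle. Removing an open collar gives a copy of $N$ in $M$, and this copy lies in a handlebody $N'\subset M$. The isomorphism $\pi_1(N)\to\pi_1(M)$ factors through the free group $\pi_1(N')$, so $\pi_1(N)$ is free. A compact irreducible $3$-manifold with non empty boundary and free fundamental group is a handlebody \cite[Theorem 5.2]{Hem}.

Conversely, handlebodies are covered by Proposition \ref{schottky}. On a line bundle over a closed surface, take $dt^2+\cosh^2(t)\,h$ with $K_h\ge-1$. By \eqref{eigen}, $\Ric=-2=-2f''/f$, so $\cQ\ge0$.\qed

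\subsection{Proof of Theorem \ref{A}}
If $\Ric_-\in L^{3/2}$, then \eqref{Sob} and H\"older's inequality show that $\Delta+\Ric$ is non negative outside a compact set. So we work under the more general hypothesis.

Lemma \ref{potential}, with $W=\lambda\Ric$ and $\theta=1/(2\lambda)$, allows us to apply Proposition \ref{morse}. We get a proper Morse function $\Phi$, which we may take with distinct critical values. Let $a>\min\Phi$ be a regular value above which all critical points have index $0$ or $1$. Since $\Scal\ge3\Ric$, Proposition \ref{spheres} applies too, with $\mu=\lambda/3$.

\subsubsection{The level sets}
Let $t\ge a$ be a regular value, and let $S$ be a component of $\{\Phi=t\}$. Up to homotopy, $\{\Phi\ge t\}$ is obtained from $\{\Phi=t\}$ by attaching cells of dimension $0$ and $1$. So there is a map $\pi\colon\{\Phi\ge t\}\to S$ which is the identity on $S$ and is constant on the other components of $\{\Phi=t\}$.

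By Proposition \ref{spheres}, the surface $\{\Phi=t\}$ is homologous mod $2$, within $\{\Phi\ge t\}$, to a union of spheres and projective planes. If $S$ were aspherical, $\pi$ would be null homotopic on each of them, and the fundamental class of $S$ would vanish in $H_2(S;\Z_2)$. Hence $S$ is a sphere or a projective plane.

\subsubsection{Finite topological type}
Consequently, a $1$-handle attached above the level $a$ joins two different components of the level set, and at least one of them is a sphere. For $t\ge a$, let $N_t$ be the union of the components of $\{\Phi\le t\}$ that meet $\{\Phi\le a\}$. By induction on the handles, the other components of $\{\Phi\le t\}$ are balls.

So a handle has one of three effects: it leaves $N_t$ unchanged, or it forms the boundary connected sum of $N_t$ with a ball, or it lowers the number of components of $\partial N_t$. The third effect occurs only finitely many times. Hence, for large regular values $t<t'$, the closure of $N_{t'}\setminus N_t$ is diffeomorphic to $\partial N_t\times[0,1]$. The $N_t$ exhaust $M$, so $M$ is diffeomorphic to the interior of one of them. This proves i).

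\subsubsection{The critical operator}
Assume that $\Delta+\frac12\Ric\ge0$. If $(M,g)$ is a warped line bundle, its ends are diffeomorphic to $\Sigma\times[0,\infty)$. By i), the fundamental group at infinity is finite, so $\Sigma$ is $\bS^2$ or $\RP^2$. This gives the three manifolds listed in ii).

Otherwise, Proposition \ref{covers} allows us to apply Proposition \ref{engulf}. A cross-section of an end is then a sphere that bounds a ball. So $M$ is the union of a ball and of $\bS^2\times[0,\infty)$, and it is diffeomorphic to $\R^3$.\qed

\subsection{Proof of Corollary \ref{B}}
H\"older's inequality gives $\cQ\ge0$. Suppose that $M$ is not diffeomorphic to $\R^3$. By Theorem \ref{A}, it is a warped line bundle. Let $u=1/f$. The functions of \eqref{null} satisfy
\[
\int|d\varphi_j|^2+\frac12\int\Ric_+\varphi_j^2=\frac12\int\Ric_-\varphi_j^2+o(1).
\]
Outside some compact set, $\Ric_-$ has $L^{3/2}$ norm at most $\gamma$. So the right hand side is at most $C+\frac12\int|d\varphi_j|^2$, and $\int|d\varphi_j|^2$ is bounded. Thus $u$ belongs to the completion $\mathcal D$ of $C_c^\infty(M)$ for the Dirichlet norm. In the limit,
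\[
\gamma\|u\|_6^2\le\int|du|^2\le\frac12\int(\Ric_--\Ric_+)u^2\le\frac12\|\Ric_-\|_{3/2}\|u\|_6^2\le\gamma\|u\|_6^2 .
\]
Equality holds throughout. So $\|\Ric_-\|_{3/2}=2\gamma$, the function $u$ is extremal for \eqref{Sob}, and $\Ric=-2cu^4$ for some $c>0$.

The last relation reads $f''=cf^{-3}$, and it implies that $(f^2)''$ is a positive constant. After a homothety, a translation of $t$ and a rescaling of $h$, we have $f^2=1+t^2$ and $\Delta u=u^5$. By \eqref{eigen}, $K_h-1\ge-2/(1+t^2)$ for all $t$, so $K_h\ge1$.

We now exclude the case $M=\R\times\Sigma$. The second variation at the extremal $u$ gives $\int|d\xi|^2\ge5\int u^4\xi^2$ whenever $\xi\in\mathcal D$ and $\int u^5\xi=0$. Set $t=\tan s$. For functions of $s$ we have
\begin{equation}\label{scoord}
u=\cos s,\qquad|d\xi|^2\,d\nu_g=\xi_s^2\,ds\,dA_h,\qquad u^4\,d\nu_g=ds\,dA_h .
\end{equation}
The odd function $\xi=\sin2s$ is admissible, and $\int|d\xi|^2=4\int u^4\xi^2$. This is a contradiction.

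So $M$ is the quotient of $\R\times\Sigma$ by an involution. This forces $\Sigma=\bS^2$ and $M\simeq\RP^3\setminus\{pt\}$. The last assertion of the corollary is Proposition \ref{extremal}.\qed

\appendix
\section{Three constructions}

\subsection{The extremal metrics}

\begin{prop}\label{extremal}
Let $h$ be the round metric of radius $a$ on $\bS^2$. Let $M$ be the quotient of $(\R\times\bS^2,dt^2+(1+t^2)h)$ by $(t,x)\mapsto(-t,-x)$. If $a$ is small, then $M$ satisfies \eqref{Sob} with $\gamma=(\pi a)^{4/3}$, and $\|\Ric_-\|_{3/2}=2\gamma$.
\end{prop}

\begin{proof}
For $a\le1$, \eqref{eigen} gives $\Ric=-2u^4$ with $u=(1+t^2)^{-1/2}$. Since $\int_Mu^6=\pi^2a^2$, the last equality follows.

Set $t=\sinh x$ and $\varphi=y\sech^{1/2}x$. The Sobolev inequality on $M$ is a consequence of the following inequality on the half cylinder $([0,\infty)\times\bS^2,dx^2+h)$, with no boundary condition:
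\[
\gamma\|y\|_6^2\le E(y):=\int\left(|dy|^2+\tfrac14(1+\sech^2x)y^2\right).
\]

\emph{Reduction to one variable.} Write $y=y_0(x)+y_1$, where $y_1$ has mean zero on each sphere. Then $E(y)=E(y_0)+E(y_1)$. The function $\theta\mapsto\|y_0+\theta y_1\|_6^2$ has derivative zero at $0$, and its second derivative is at most $10\|y_1\|_6^2$. So $\|y\|_6^2\le\|y_0\|_6^2+5\|y_1\|_6^2$. The Sobolev embedding and the Poincar\'e inequality on spheres give $\int|dy_1|^2\ge c_0\|y_1\|_6^2$, and by scale invariance $c_0$ does not depend on $a$. For small $a$ we have $5\gamma\le c_0$. It therefore suffices to prove that
\[
I:=\inf\left\{\int_0^\infty\left((y')^2+\tfrac14(1+\sech^2x)y^2\right)dx\ :\ \int_0^\infty y^6dx=1\right\}=\left(\frac\pi4\right)^{2/3}.
\]

\emph{Existence of a minimizer.} The function $y=\sech^{1/2}x$, which corresponds to $\varphi=u$, shows that $I\le(\pi/4)^{2/3}$. For the problem at infinity, posed on $\R$ with the potential $1/4$, the infimum is $\frac34(\pi/2)^{2/3}$: this is the sharp Sobolev inequality of $\R^3$ for radial functions. As this number is larger than $I$, the Brezis--Lieb lemma provides a positive minimizer. A multiple $y$ of it solves
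\[
-y''+\tfrac14(1+\sech^2x)y=y^5,\qquad y'(0)=0,\qquad y=O(e^{-x/2}).
\]

\emph{Uniqueness.} We use a variant of Obata's argument. The corresponding function $\varphi$ solves $\Delta\varphi=\varphi^5$. In the variable $s\in[0,\pi/2)$ of \eqref{scoord}, it is strictly concave and $\varphi_s(0)=0$, so $\varphi_s<0$ for $s>0$. The function $\xi=\varphi/\cos s$ is a bounded radial solution of $\Delta\xi+\xi=\xi^5$ on the punctured unit hemisphere, with metric $ds^2+\cos^2s\,g_{\bS^2}$. So it extends smoothly and positively to the pole. With $z=\sin s$, the function $v=\xi^{-2}$ is smooth on $[0,1]$ and satisfies
\[
(1-z^2)\left(\tfrac34v_z^2-\tfrac12vv_{zz}\right)+\tfrac32zvv_z=v^2-1 .
\]
We differentiate and set $p=v_z$:
\[
(1-z^2)p_{zz}-\left(5z+2(1-z^2)\frac{v_z}{v}\right)p_z+p=0,\qquad\text{that is}\qquad(\varphi^4p_s)_s+\varphi^4p=0 .
\]
Since $p(0)=0$, we can write $p=q\sin s$ with $q$ smooth. Then
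\[
0=\int_0^{\pi/2}\varphi^4(p_s^2-p^2)\,ds=\int_0^{\pi/2}\left(\varphi^4q_s^2\sin^2s-(\varphi^4)_s\,q^2\sin s\cos s\right)ds .
\]
As $(\varphi^4)_s<0$, we get $q=0$. Hence $\xi=1$, $\varphi=u$ and $I=(\pi/4)^{2/3}$.
\end{proof}

On these manifolds $\Delta+\lambda\Ric\ge(1-2\lambda)\Delta$ for $0<\lambda<1/2$. So this operator remains non negative after a small compactly supported perturbation of the metric, and the constant $\frac12$ cannot be lowered in Theorem \ref{A} ii).

\subsection{Hyperbolic handlebodies}
For $\bH^3$ itself, \eqref{SobQ} is the Hardy--Sobolev--Maz'ya inequality; see \cite{BFL}.

\begin{prop}\label{schottky}
Every open handlebody carries a complete hyperbolic metric satisfying \eqref{SobQ}.
\end{prop}

\begin{proof}
After cancelling $0$-handles and sliding $1$-handles, $M$ is the interior of a finite or infinite boundary connected sum of balls, solid tori and solid Klein bottles. So it is the interior of a thickening of a graph of valence at most $3$.

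To a vertex of valence $j$, associate the complement in $\bH^3$ of $j$ open half spaces at mutual distance at least $4$. Glue these pieces along the edges by isometries of the boundary planes, with the orientations prescribed by the thickening. Crossing a piece takes length at least $4$, so we get a complete hyperbolic metric on $M=\bH^3/\Gamma$.

The space $\bH^3$ is tiled by the lifts of the pieces, arranged along a tree of valence at most $3$, and $\Gamma$ permutes the tiles freely. At most $3\cdot2^{j-1}$ tiles are at combinatorial distance $j$ from a given one, and their distance from it is at least $4(j-1)$. Hence
\begin{equation}\label{poincare}
\sup_{x,y\in\bH^3}\ \sum_{\alpha\in\Gamma}e^{-d(x,\alpha y)/4}<\infty .
\end{equation}
The operator $\Delta+\frac12\Ric=\Delta-1$ on $M$ has the symmetric Green kernel
\[
\mathcal G(x,y)=\sum_{\alpha\in\Gamma}\frac{1}{4\pi\sinh d(x,\alpha y)}\le C\,\frac{\mathbf 1_{\{d_M(x,y)\le1\}}}{d_M(x,y)}+C\sum_{\alpha\in\Gamma}e^{-d(x,\alpha y)} .
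\]
By H\"older's inequality and \eqref{poincare}, the cube of the last sum is at most $C\sum_\alpha e^{-5d(x,\alpha y)/2}$. The integral of this over $y\in M$ is $C\int_{\bH^3}e^{-5d(x,y)/2}dy<\infty$. So $\mathcal G(x,\cdot)$ is bounded in weak $L^3$, uniformly in $x$. By \cite[Theorem 6.36]{Fol}, $\mathcal G$ is bounded from $L^{6/5}$ to $L^6$.

Let $\varphi\in C_c^\infty(M)$ be non zero, and let $v=\mathcal G(|\varphi|^5)>0$. Then $\|v\|_6\le C\|\varphi\|_6^5$. By H\"older's inequality,
\[
\cQ(\varphi)=\int v^2|d(\varphi/v)|^2+\int\frac{|\varphi|^7}{v}\ge\frac{\|\varphi\|_6^7}{\|v\|_6}\ge\frac1C\|\varphi\|_6^2 .\qedhere
\]
\end{proof}

\subsection{A hyperbolic example that is not a handlebody}
Pankka and Souto \cite{PS} construct locally free, non free Kleinian groups whose limit set has dimension close to $1$. We need the exact value $1$ for the bottom of the spectrum. Our example is an infinite book of $I$-bundles with short bindings, in the spirit of \cite{CMT}, and the counting rests on the idea of Basmajian's identity \cite{Bas}.

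\begin{prop}\label{wild}
There is a complete hyperbolic $3$-manifold with $\Delta-1\ge0$ whose fundamental group is neither free nor finitely generated. It is therefore neither an open handlebody nor a line bundle over a closed surface.
\end{prop}

\begin{proof}
\emph{The pages.} Fix a small $\ve>0$, to be chosen below. For $k\ge1$, let $P_k$ be the hyperbolic pair of pants with one \emph{long} boundary of length $\ell_{k-1}$ and two \emph{short} boundaries of length $\ell_k$, where $1=\ell_0>\ell_1>\cdots$. We choose the $\ell_k$ inductively so that the following holds.
\begin{quote}
$(*)$ On each boundary curve of $P_k$, the points whose perpendicular leaves $P_k$ through a short boundary form a proportion at most $\ve$ of the curve.
\end{quote}
Let us check that this is possible. In $\bH^2$, the orthogonal projection of a line on another line at distance $d>0$ has length
\begin{equation}\label{shadow}
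2\log\coth(d/2)\ge2\sech d ,
\end{equation}
which is symmetric in the two lines. So on the long boundary the proportion is at most $2\ell_k/\ell_{k-1}$. Next, as $\ell_k\to0$, the pair of pants converges to a surface with two cusps and one boundary geodesic. The perpendiculars from a short boundary converge to the geodesics issuing from a cusp. The limit set of the corresponding Fuchsian group has measure zero, because this group is finitely generated and of the second kind. So almost all of these geodesics cross the long boundary. Crossing it is an open condition, and $(*)$ follows for small $\ell_k$.

\emph{The group.} Glue all the boundary curves of length $\ell_k$ isometrically onto one circle $a_k$, in such a way that $P_k$ becomes a one-holed torus. Let $X$ be the resulting complex. Then
\[
\Gamma=\pi_1(X)=\langle a_0,a_1,b_1,a_2,b_2,\dots\mid a_{k-1}=[a_k,b_k]\rangle
\]
is the strictly increasing union of the free groups $\langle a_k,b_1,\dots,b_k\rangle$. It is torsion free and not finitely generated. It is not free, because $a_0\ne1$ lies in every term of its lower central series.

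The universal cover of $X$ is a tree of \emph{pages}, the lifts of the $P_k$, glued along \emph{lines}, the lifts of the $a_k$. Orient the $P_k$ and the $a_k$, and order cyclically the three sheets at each $a_k$, $k\ge1$. Map the pages isometrically onto totally geodesic regions of $\bH^3$, so that they meet along the lines at angles $2\pi/3$, in the given cyclic order. This map is equivariant for an isometric action of $\Gamma$ on $\bH^3$.

\emph{The counting.} Root the tree at a line over $a_0$, and let $o$ be a point of this line. The \emph{children} of a line $L$ are the other boundary lines of the pages that one enters through $L$ when moving away from the root. There are at most two such pages. Set $w(L)=\sech d(o,L)$.

Let $\Pi$ be a page entered through $L$. The projections $I_{L'}\subset L$ of the children $L'\subset\Pi$ are disjoint, and they are permuted by a translation of length at most $1$. So $|I_{L'}|\le1$, and $\cosh d(L,L')\ge2$ by \eqref{shadow}.

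We claim that $o$ lies in the closed half space opposite to $\Pi$ which is bounded by the plane through $L$ orthogonal to $\Pi$. This is clear at the root. Seen from a child $L'$, this half space lies within a dihedral angle $\arcsin\sech d(L,L')\le\pi/6$ of $\Pi$. So along $L'$, the point $o$ makes a dihedral angle at least $\pi/2$ with each of the next pages, and the claim follows by induction.

For $y\in\Pi$, let $t(y)$ be the signed distance between the projections of $o$ and $y$ on $L$. The claim and the distance formula in Fermi coordinates give
\[
\cosh d(o,y)\ge\cosh d(o,L)\,\cosh d(y,L)\,\cosh t(y).
\]
With \eqref{shadow}, this yields $w(L')\le\frac e2\,w(L)\int_{I_{L'}}\sech t\,dt$. Consider a translation invariant family of children in $\Pi$ whose projections fill a proportion $p$ of $L$. Summing over it, we get
\[
\sum w(L')\le Cp\,w(L),\qquad C=e^2\pi/2 .
\]

Give a line over $a_k$ the height $n=2k$ if it is reached through a lift of $P_{k+1}$, and $n=2k+1$ otherwise. Let $L$ have height $n$. In each page entered through $L$, the children over the long boundary have height at most $n-1$. The children over the short boundaries have height at most $n+2$, and $(*)$ applies to them. Choose $\theta>1$, and then $\ve$, such that $2C(\theta^{-1}+\ve\theta^2)\le1/2$. The sum of $\theta^{n(L)}w(L)$ over one generation is then at most half of the sum over the previous generation. Hence $\sum_Lw(L)<\infty$.

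\emph{Conclusion.} It follows that a compact set meets only finitely many of the lines over $a_0$, counted as lines of the universal cover of $X$. The stabilizer of each is generated by an element of translation length $1$. So $\Gamma$ acts properly on $\bH^3$, and freely since it is torsion free. For any line $L$, the function $u_L=\sech d(\cdot,L)$ satisfies $\Delta u_L=u_L+u_L^3$. The sum $u$ of the $u_L$, over the lines lying above $a_0$, converges in $C^2_{loc}$. It is positive and $\Gamma$-invariant, and $\Delta u\ge u$. Therefore $\Delta-1$ is non negative on $\bH^3/\Gamma$.
\end{proof}

\end{document}
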